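\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Grtnn}{\Gr_{\ge 0}(k,n)}
\newcommand{\Grtp}{\Gr_{>0}(k,n)}
\newcommand{\htau}{\widehat{\tau}}

\title[The totally nonnegative Grassmannian is a ball: a formula]{A formula showing that the totally nonnegative Grassmannian is a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Galashin, Karp, and Lam that the totally nonnegative Grassmannian is a closed ball, by writing down a homeomorphism in closed form. A projection and a linear section of the same construction give their theorems on the cyclically symmetric amplituhedron and on electrical networks.
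\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent To see that a convex body is a closed ball, one rescales each ray leaving an interior point. Total positivity provides many spaces which behave like convex polytopes although they are cut out by nonlinear inequalities. Galashin, Karp, and Lam~\cite{GKL} proved that three such spaces are closed balls, by developing a general method of \emph{contractive flows}. We show here that in suitable coordinates, rescaling rays works for these three spaces too. For the Grassmannian, the required scale can be read off from the Pl\"ucker coordinates.

\subsection{The totally nonnegative Grassmannian}
Let $\Gr(k,n)$ be the space of $k$-dimensional subspaces of $\RR^n$. The subsets $\Grtnn$ and $\Grtp$ consist of the subspaces whose Pl\"ucker coordinates can be scaled to be all nonnegative, respectively all positive. Lusztig~\cite{Lus98} proved that $\Grtnn$ is contractible, and Postnikov~\cite{Pos} conjectured that it is a ball, as part of a stronger statement on cell closures which was later proved in~\cite{GKLreg}. Our main goal is a simpler proof of the following result.

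\begin{thm}[{\cite[Theorem~1.1]{GKL}}]\label{thm:Gr}
There is a homeomorphism from $\Grtnn$ onto the closed unit ball of $\RR^{k(n-k)}$. It takes $\Grtp$ onto the open ball.
\end{thm}

The homeomorphism is
\begin{equation}\label{eq:formula}
X\longmapsto\Big(1-\min_I\frac{\omega_I}{p_I}\Big)\frac{y}{\|y\|}.
\end{equation}
Here $\omega$ is the normalized Pl\"ucker vector of $X$, and $p$ is that of a base point, which is sent to $0$. The entries of $y$ are signed powers of the coordinates of $X$ in an affine chart. The chart, and the operator used to define it, are those of~\cite{GKL}. What we add are the two factors in~\eqref{eq:formula}, which together replace the topological part of the earlier proofs. The map is visibly continuous, and it is bijective because a matrix with positive entries takes nonzero nonnegative vectors to positive ones. See Section~\ref{sec:related} for a comparison with previous arguments.

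\subsection{The cyclically symmetric amplituhedron}
Let $Z$ be a $(k+m)\times n$ matrix with positive maximal minors. Arkani-Hamed and Trnka~\cite{AT} defined the \emph{amplituhedron} $\mathcal{A}_{n,k,m}(Z)$ as $\{Z(X):X\in\Grtnn\}\subset\Gr(k,k+m)$. Suppose that $m$ is even, and let $Z_0$ be such a matrix whose row span is fixed by the cyclic shift.

\begin{thm}[{\cite[Theorem~1.2]{GKL}}]\label{thm:ampl}
$\mathcal{A}_{n,k,m}(Z_0)$ is homeomorphic to a closed ball of dimension $km$.
\end{thm}

In the coordinates $y$, this space is a coordinate projection of $\Grtnn$. For $m=4$, Lam~\cite{Lam26} has recently treated every $Z$, using much deeper topology.

\subsection{Electrical networks}
Lam~\cite{Lam18} introduced a compactification $E_n$ of the space of response matrices of resistor networks in a disk with $n$ boundary vertices.

\begin{thm}[{\cite[Theorem~1.3]{GKL}}]\label{thm:En}
$E_n$ is homeomorphic to a closed ball of dimension $\binom n2$.
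\end{thm}

Starting from the description of $E_n$ by isotropic subspaces~\cite{CGS}, we show that in the coordinates $y$ it is a linear section of $\Gr_{\ge0}(n+1,2n)$.

\subsection{Outline}
Section~\ref{sec:gauges} records how to rescale rays. The proof of Theorem~\ref{thm:Gr} occupies Sections~\ref{sec:operator}--\ref{sec:proof} and is self-contained. Theorems~\ref{thm:ampl} and~\ref{thm:En} are deduced in Sections~\ref{sec:ampl} and~\ref{sec:E}.

\section{Gauges}\label{sec:gauges}

\noindent We need only a small variation on the usual argument for convex bodies.

\begin{defn}\label{defn:gauge}
A \emph{gauge} is a continuous function $h:\RR^d\to\RR$ with $h(0)=0$ such that:
\begin{enumerate}[(1)]
\item\label{g:bounded} the set $\{h\le c\}$ is bounded for every $c\in\RR$; and
\item\label{g:monotone} $h(sy)<h(y)$ whenever $y\neq0$ and $0<s<1$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:gauge}
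If $h$ is a gauge, then $F(y):=h(y)\,y/\|y\|$, with $F(0):=0$, is a homeomorphism from $\{h\le1\}$ onto the closed unit ball. It takes $\{h<1\}$ onto the open ball.
\end{lem}

\begin{proof}
Along each ray from the origin, $h$ increases continuously and strictly from $0$ to $\infty$. So $F$ maps each ray bijectively to itself, and $\|F(y)\|=h(y)$. This equality also gives continuity at $0$. Thus $F$ is a continuous bijection from the compact set $\{h\le1\}$ to the closed ball, and hence a homeomorphism.
\end{proof}

\section{The totally nonnegative Grassmannian}\label{sec:Gr}

\noindent We assume that $0<k<n$, since otherwise $\Gr(k,n)$ is a point. Let $e_1,\dots,e_n$ be the standard basis of $\RR^n$. For a $k$-subset $I=\{i_1<\dots<i_k\}$ of $[n]:=\{1,\dots,n\}$, put $e_I:=e_{i_1}\wedge\dots\wedge e_{i_k}$. These vectors form an orthonormal basis of $\bigwedge^k\RR^n$. Coordinates $\xi_I$, matrix entries, and the inequalities $\xi\ge0$ and $\xi>0$ (meant coordinatewise) all refer to this basis. A \emph{Pl\"ucker vector} of $X\in\Gr(k,n)$ is the wedge product of a basis of $X$.

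\subsection{A positive operator}\label{sec:operator}
Define a symmetric operator $\tau$ on $\RR^n$ by
\[
\tau e_i:=e_{i-1}+e_{i+1},\qquad\text{where } e_0:=(-1)^{k-1}e_n \text{ and } e_{n+1}:=(-1)^{k-1}e_1.
\]
Choose an orthonormal eigenbasis $u_1,\dots,u_n$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Let $\htau$ be the operator on $\bigwedge^k\RR^n$ given by
\[
\htau(v_1\wedge\dots\wedge v_k):=\sum_{r=1}^k v_1\wedge\dots\wedge\tau v_r\wedge\dots\wedge v_k.
\]
The products $u_I:=u_{i_1}\wedge\dots\wedge u_{i_k}$ form an orthonormal eigenbasis for $\htau$, with eigenvalues $\lambda_I:=\sum_{i\in I}\lambda_i$. Set
\[
p:=u_{[k]},\qquad P_t:=e^{-t\lambda_{[k]}}\exp(t\htau),
\]
so that $P_tp=p$. We will use \emph{Perron's theorem}: the largest eigenvalue of a symmetric matrix with positive entries is simple and has a positive eigenvector.\footnote{Here is the standard proof. A unit eigenvector $\xi$ for the largest eigenvalue of $M$ maximizes $\langle\xi,M\xi\rangle$. It cannot have entries of both signs, since taking absolute values would then increase this quantity. So $\pm\xi\ge0$, and in fact $\pm\xi>0$ because $M\xi$ is a multiple of $\xi$. No two such vectors are orthogonal.}

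\begin{lem}\label{lem:positive}~
\begin{enumerate}[(i)]
\item\label{pos:entries} For $t>0$, every entry of $P_t$ is positive.
\item\label{pos:gap} We have $\lambda_k>\lambda_{k+1}$, and $p>0$ after negating $u_1$ if necessary.
\end{enumerate}
\end{lem}

\begin{proof}
Replacing a factor $e_i$ of $e_I$ by $e_{i\pm1}$ gives either $0$ or some $e_J$. (For $e_0$ and $e_{n+1}$, the sign $(-1)^{k-1}$ is cancelled when the new factor is moved past the other $k-1$.) Hence $\htau$ has nonnegative entries, and its $(J,I)$ entry is positive if $J$ arises from $I$ by changing one element by $\pm1$. Such moves connect every $k$-subset to $[k]$. So each entry is positive in some power of $\htau$, and the exponential series gives~\eqref{pos:entries}.

The eigenvalues of $P_1$ are $e^{\lambda_I-\lambda_{[k]}}$. The largest is $1$, with eigenvector $p$, and it would be repeated if $\lambda_k=\lambda_{k+1}$. Thus Perron's theorem gives~\eqref{pos:gap}.
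\end{proof}

\subsection{Global coordinates}\label{sec:coordinates}
We index the coordinates of $\RR^{k(n-k)}$ by the pairs $(i,j)$ with $1\le i\le k<j\le n$. For $y\in\RR^{k(n-k)}$, define
\begin{equation}\label{eq:coordinates}
A_{ij}:=\sgn(y_{ij})\,|y_{ij}|^{\lambda_i-\lambda_j},\qquad v_i:=u_i+\sum_{j>k}A_{ij}u_j,
\end{equation}
and let $X(y):=\spn(v_1,\dots,v_k)$ and $\omega(y):=v_1\wedge\dots\wedge v_k$. Note that $\langle\omega(y),p\rangle=1$, and that up to sign, each $A_{ij}$ is one of the other coefficients of $\omega(y)$ in the basis $(u_I)$.

The exponents $\lambda_i-\lambda_j$ are positive, so $y\mapsto A$ is a homeomorphism of $\RR^{k(n-k)}$. The $A_{ij}$ are the standard affine coordinates, relative to the basis $u_1,\dots,u_n$, on the set of subspaces whose Pl\"ucker vectors are not orthogonal to $p$. Since $p>0$, a nonzero vector $\xi\ge0$ has $\langle\xi,p\rangle>0$. Therefore $y\mapsto X(y)$ restricts to homeomorphisms
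\begin{equation}\label{eq:chart}
\{y:\omega(y)\ge0\}\cong\Grtnn,\qquad\{y:\omega(y)>0\}\cong\Grtp.
\end{equation}

Replacing $y$ by $e^{-t}y$ multiplies $A_{ij}$ by $e^{t(\lambda_j-\lambda_i)}$, and so replaces $v_i$ by $e^{-t\lambda_i}\exp(t\tau)v_i$. Now $\exp(t\htau)$ acts on a wedge product by applying $\exp(t\tau)$ to each factor, as one sees on the basis $(u_I)$. Hence
\begin{equation}\label{eq:dilation}
\omega(e^{-t}y)=P_t\,\omega(y).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:Gr}}\label{sec:proof}
Consider the continuous function
\begin{equation}\label{eq:h}
h(y):=1-\min_I\frac{\omega(y)_I}{p_I}.
\end{equation}
We have $h(0)=0$, and the two sets in~\eqref{eq:chart} are $\{h\le1\}$ and $\{h<1\}$. By Lemma~\ref{lem:gauge}, it suffices to check the two conditions of Definition~\ref{defn:gauge}.

\eqref{g:bounded} If $h(y)\le c$, then the coordinates of $\omega(y)$ are bounded below by those of $(1-c)p$. As $\langle\omega(y),p\rangle=1$ and $p>0$, they are also bounded above. This bounds $A$, and hence $y$.

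\eqref{g:monotone} Let $y\ne0$ and $t>0$. The vector $\omega(y)-(1-h(y))p$ is nonnegative by~\eqref{eq:h}, and it is nonzero because $\omega(y)$ is not a multiple of $p$. Applying $P_t$, which has positive entries and fixes $p$, we get from~\eqref{eq:dilation} that
\[
\omega(e^{-t}y)-(1-h(y))p>0.
\]
This says exactly that $h(e^{-t}y)<h(y)$.\hfill\qedsymbol

\begin{rmk}
The proof works for any symmetric $\tau$ satisfying Lemma~\ref{lem:positive}\eqref{pos:entries}, for instance any symmetric tridiagonal matrix whose entries next to the diagonal are positive. Take these entries to be $\frac12\sqrt{i(n-i)}$ and the diagonal to be zero. Then $\lambda_i-\lambda_j=j-i$ (see~\cite[Section~5.2]{Lam26}, where twice this matrix generates a semialgebraic flow), and the homeomorphism~\eqref{eq:formula} is semialgebraic.
\end{rmk}

\subsection{Related work}\label{sec:related}
Lusztig~\cite{Lus98} used a flow like $\exp(t\tau)$ to prove contractibility. The cyclic operator $\tau$, its positivity, and the coordinates $A_{ij}$ come from~\cite[Section~3]{GKL}, where the eigenvalues and the vector $p$ are computed explicitly. Replacing that computation by a Perron--Frobenius argument is also not new; it is done in~\cite{GKL19}, through results of Lusztig~\cite{Lus94}.

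Both papers then invoke~\cite[Lemma~2.3]{GKL}. Its proof introduces the times at which a trajectory crosses a small sphere and leaves the space, shows that both are continuous (using invariance of domain), and shifts each trajectory by their difference. Bloch and Karp~\cite{BK} recast this argument for gradient flows, and Evens and Karp~\cite{EK} extend it to attractors on the boundary. The argument closest to ours is that of Guichard and Wienhard~\cite{GW}. In a chart where the flow is a linear contraction, they match the boundary of the space with a sphere, and identify the space with the cone over its boundary.

All of these homeomorphisms are defined through the points where trajectories meet the boundary. In~\eqref{eq:formula} no such point has to be found, and no implicitly defined map has to be proved continuous. The direction $y/\|y\|$ labels the trajectory through $X$, and $h$ measures the position on it, equalling $1$ on the boundary by its very definition. Each device is classical in its own setting. Signed powers straighten a linear sink in the topological classification of linear flows~\cite{Arnold}, and the monotonicity of $\min_I\omega_I/p_I$ is the minimum principle for Markov chains. We have not seen them applied to this problem.

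Finally, an earlier preprint of Connell and Katz~\cite{CK} proposes an inductive proof, in which pieces of $\Grtnn$ are fibered into polytopes. It uses the continuity of these polytopes, which can fail over the boundary of the base.\footnote{For $\epsilon>0$, every element of $\Gr_{\ge0}(2,3)$ containing $(1,\epsilon,\epsilon)$ has Pl\"ucker coordinates $\Delta_{13}\ge\Delta_{12}$. So $\spn(e_1,e_2)$ contains $(1,0,0)$, but is not a limit of such planes as $\epsilon\to0$.}

\subsection{Example: $\Gr(2,4)$}
We normalize the eigenvectors used in~\cite[Section~3.5]{GKL}:
\begin{align*}
u_1&=\tfrac12(0,1,\sqrt2,1), & u_2&=\tfrac12(-\sqrt2,-1,0,1),\\
u_3&=\tfrac12(\sqrt2,-1,0,1), & u_4&=\tfrac12(0,1,-\sqrt2,1).
\end{align*}
The eigenvalues are $\sqrt2,\sqrt2,-\sqrt2,-\sqrt2$. Write $(a,b,c,d):=(A_{13},A_{14},A_{23},A_{24})$ and $\delta:=ad-bc$. The six ratios $\omega_I/p_I$ are
\[
1\pm2a+b-c+\delta,\qquad 1\pm2d-b+c+\delta,\qquad 1\pm(b+c)-\delta,
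\]
so
\[
h=\max\big\{\,2|a|-b+c-\delta,\ \ 2|d|+b-c-\delta,\ \ |b+c|+\delta\,\big\}.
\]
All four exponents in~\eqref{eq:coordinates} equal $2\sqrt2$, so rays in $y$ are rays in $A$, and $A\mapsto h\cdot A/\|A\|$ already identifies $\Gr_{\ge0}(2,4)$ with the unit ball of $\RR^4$. In general the exponents differ, and rays in $y$ are curved in $A$.

\section{The cyclically symmetric amplituhedron}\label{sec:ampl}

\noindent Let $m$ be even with $k+m\le n$. The cyclic shift is the operator $S:e_i\mapsto e_{i-1}$, with $e_0$ as in Section~\ref{sec:operator}. We have $\tau=S+S^{-1}$, and neither operator changes if $k$ is replaced by $k+m$.

We first check that the row span of $Z_0$ is $\spn(u_1,\dots,u_{k+m})$. This is clear if $k+m=n$. Otherwise, the row span is invariant under $\tau$, so its Pl\"ucker vector is a positive eigenvector of $\htau$ on $\bigwedge^{k+m}\RR^n$. By Lemma~\ref{lem:positive} for $k+m$, it is not orthogonal to $u_{[k+m]}$, whose eigenvalue is simple. The two vectors are therefore proportional. Row operations on $Z_0$ move the amplituhedron by a homeomorphism of $\Gr(k,k+m)$, so we may take the rows of $Z_0$ to be $u_1,\dots,u_{k+m}$.

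\begin{proof}[Proof of Theorem~\ref{thm:ampl}]
The subspace $Z_0(X(y))$ is the row span of the matrix $[\,\mathrm{Id}_k\mid A'\,]$, where $A':=(A_{ij})_{j\le k+m}$. Let $\pi:\RR^{k(n-k)}\to\RR^{km}$ forget the coordinates $y_{ij}$ with $j>k+m$. Since the substitution~\eqref{eq:coordinates} acts on each coordinate separately, $\mathcal{A}_{n,k,m}(Z_0)$ is homeomorphic to $\pi(\{h\le1\})$. Define
\[
h'(z):=\min\{h(y):\pi(y)=z\},
\]
where the minimum exists because the sublevel sets of $h$ are compact. For every $c$, the set $\{h'\le c\}=\pi(\{h\le c\})$ is compact and the set $\{h'<c\}=\pi(\{h<c\})$ is open. So $h'$ is continuous and has bounded sublevel sets. Also $h'(0)=0$, as $h\ge0$. If $z\ne0$ and $y$ attains the minimum, then $h'(sz)\le h(sy)<h(y)=h'(z)$ for $0<s<1$. Thus $h'$ is a gauge on $\RR^{km}$, and Lemma~\ref{lem:gauge} applies to $\{h'\le1\}=\pi(\{h\le1\})$.
\end{proof}

\section{Electrical networks}\label{sec:E}

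\noindent Let $n\ge2$. We use the notation of Section~\ref{sec:Gr} for $\Gr(n+1,2n)$, so that the sign in the definition of $\tau$ is $(-1)^n$. Let $D$ be the $2n\times2n$ diagonal matrix with entries $1,-1,\dots,1,-1$, and put
\[
\Omega(v,w):=\langle v,D\tau w\rangle.
\]
Written out in coordinates, this is the skew-symmetric form of Chepuri, George, and Speyer~\cite{CGS}. Lam~\cite[Theorem~5.8]{Lam18} realized $E_n$ as a slice of a totally nonnegative Grassmannian by linear equations in the Pl\"ucker coordinates. The main theorem of~\cite{CGS} (see also~\cite{BGKT}) identifies these equations, and gives
\begin{equation}\label{eq:isotropic}
E_n\cong\{X\in\Gr_{\ge0}(n+1,2n):\Omega(v,w)=0\text{ for all }v,w\in X\}.
\end{equation}
This is the only fact about $E_n$ that we use.

\begin{proof}[Proof of Theorem~\ref{thm:En}]
The kernel of $\tau$ is given by the recurrence $w_{a+2}=-w_a$, which is compatible with $w_{a+2n}=(-1)^nw_a$, so it has dimension $2$. Since $D\tau=-\tau D$, the operator $D$ exchanges the eigenspaces for $\lambda$ and $-\lambda$. Hence $\lambda_{n-1}>0=\lambda_n=\lambda_{n+1}$. Writing $j^*:=2n+1-j$, we may choose the last $n-1$ eigenvectors to be $u_{j^*}:=Du_j$ for $j\in[n-1]$, with $\lambda_{j^*}=-\lambda_j$. For $i\in[n+1]$, the vectors in~\eqref{eq:coordinates} then satisfy
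\[
v_i=u_i+\sum_{j=1}^{n-1}A_{ij^*}Du_j,\qquad D\tau v_i=\lambda_iDu_i-\sum_{j=1}^{n-1}\lambda_jA_{ij^*}u_j.
\]
It follows that $\Omega(v_n,v_{n+1})=0$, and that for $j\in[n-1]$,
\[
\Omega(v_i,v_j)=\begin{cases}\lambda_jA_{ij^*}-\lambda_iA_{ji^*},&\text{if }i\in[n-1];\\ \lambda_jA_{ij^*},&\text{if }i\in\{n,n+1\}.\end{cases}
\]
For $i,j\in[n-1]$, the entries $A_{ij^*}$ and $A_{ji^*}$ have the same exponent $\lambda_i+\lambda_j$ in~\eqref{eq:coordinates}. So $\Omega$ vanishes on $X(y)$ if and only if
\[
y_{n,j^*}=y_{n+1,j^*}=0\quad\text{and}\quad\lambda_j^{1/(\lambda_i+\lambda_j)}\,y_{ij^*}=\lambda_i^{1/(\lambda_i+\lambda_j)}\,y_{ji^*}\qquad\text{for all }i,j\in[n-1].
\]
These equations define a linear subspace $L$ on which the $y_{ij^*}$ with $1\le i\le j\le n-1$ are free coordinates, so $\dim L=\binom n2$. By~\eqref{eq:chart} and~\eqref{eq:isotropic}, we have $E_n\cong L\cap\{h\le1\}$. The restriction of $h$ to $L$ is a gauge, and Lemma~\ref{lem:gauge} finishes the proof.
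\end{proof}

\end{document}
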